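# Hidden SU(2) Symmetry and the Mott Transition in a Frustrated One-Dimensional $\mathbb Z_2$ Lattice Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a half-filled one-dimensional $\mathbb Z_2$ lattice gauge theory, the string tension $2h$ competes with a nearest-neighbor repulsion $V$. Numerical work found a parton Mott insulator and a meson Luttinger liquid, separated by a frustrated regime at $2h\approx V$, but left the transition unidentified. Here we show that the frustrated regime has a hidden SU(2) symmetry, which becomes exact at strong coupling. Its generators change the length of the chain, and the half-filled ground state is a singlet. We prove that the leading violation of the symmetry is of easy-plane type, and that the Mott gap cannot jump to zero at a transition into the liquid. Standard field theory then identifies the transition as spontaneous dimerization of Berezinskii–Kosterlitz–Thouless type, at which meson correlations decay with exponent four. We also obtain this exponent in closed form across the strongly confined liquid. Level crossings on small rings place the strong-coupling transition at $2h-V\approx1.1t$, where $t$ is the hopping. The line $2h=V$, previously thought to be gapless, then enters the Mott phase.

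## I. Introduction

Quantum simulators now realize $\mathbb Z_2$ lattice gauge theories with dynamical matter, using ultracold atoms [1] and superconducting circuits [2]. The simplest such theory lives on a chain and conserves the number of charges, or partons. Its electric field binds the partons into mesons, which form a Luttinger liquid (LL) at generic filling [3]. At commensurate fillings, a nearest-neighbor repulsion can turn the liquid into a Mott insulator [4].

Kebrič *et al.* [5] studied the half-filled chain, where repulsion and confinement oppose each other. They found a parton Mott insulator for $V\gtrsim2h$ and a meson LL for $V\lesssim 2h$. Along $2h=V$ they reported a "pre-formed parton plasma". Meson correlations appeared to decay algebraically on this whole line, with an unexpectedly large exponent. They left the nature of the transition as an open question.

Later work on this chain has addressed finite temperature [6] and a mean-field theory with pairing [7]. A Berezinskii–Kosterlitz–Thouless (BKT) transition is known in the absence of the electric-field term, where the problem reduces to an XXZ chain [5,8]. We know of no determination of the transition in the frustrated regime.

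In this work we place a spin on every *empty* site. The strongly coupled theory then becomes an SU(2)-invariant chain in which neighboring singlets convert into spinless dimers. Desaules *et al.* [9] derived this chain for the tilted Fermi–Hubbard model and studied its quantum scars. Its equivalence to the gauge theory and its ground-state phase diagram are, to our knowledge, new.

Our results are of three kinds. The mapping, the symmetry, the sign of its leading violation and two bounds on the charge gap are proved. The universality class and the exponents follow from the usual LL and renormalization-group analysis; we do not give a mathematical proof that the liquid is gapless. The position of the boundary is a finite-size estimate. All calculations were done by hand.

We first define the model and derive its strong-coupling limits. We then construct the phase diagram and return to the line $2h=V$. Longer derivations are in the appendices.

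## II. Model

We consider $N$ hard-core bosons on $L$ sites,

$$
\hat H=-t\sum_i\big(\hat a_i^\dagger\hat\tau^z_{i,i+1}\hat a_{i+1}+\text{h.c.}\big)-h\sum_i\hat\tau^x_{i,i+1}+V\sum_i\hat n_i\hat n_{i+1},
\tag{1}
$$

with $t>0$, $h,V\ge0$ and the Gauss law $(-1)^{\hat n_i}\hat\tau^x_{i-1,i}\hat\tau^x_{i,i+1}=1$. Strings of links with $\tau^x=-1$ join the partons into mesons. In the electric-field basis, a hop moves one end of a string with amplitude $-t$.

We write $\delta=2h-V$. Up to a constant fixed by $N$ and $L$, the diagonal energy has three contributions:

- A meson of length one costs nothing.
- A meson of length $\ell\ge2$ costs $\delta+2h(\ell-2)$.
- Each contact between different mesons costs $V$.

The charge gap $\Delta$ is the jump of the chemical potential at $n=N/L=1/2$. With $\hat b_i=\hat a_i\hat\tau^z_{i,i+1}\hat a_{i+1}$, the meson exponent $\alpha$ and the Luttinger parameter $K$ are defined as in Ref. [5]:

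$$
\langle\hat b^\dagger_i\hat b_{i+r}\rangle\sim r^{-\alpha},\qquad \alpha=\frac1{2K}.
\tag{2}
$$

## III. Analytical Limits

### A. Fluctuating dimers

*Squeezed space.*— Let $h,V\to\infty$ at fixed $\delta$, with $n\le2/3$. Only mesons with occupations $11$ or $101$ survive, and each is followed by an empty site. On an open chain we fix $\tau^x=+1$ on the outer links and append one empty site, which we count in $L$. Every allowed configuration is then a unique word in the letters

$$
\downarrow\;=0,\qquad \uparrow\;=110,\qquad D=1010 .
\tag{3}
$$

We take the $M=L-N$ empty sites as a new lattice. The letters $\uparrow$ and $\downarrow$ occupy one of its sites, and the dimer $D$ covers two.

A long meson can only contract. A short meson can only extend, and only toward a $\downarrow$. The allowed hops are therefore $1100\leftrightarrow1010\leftrightarrow0110$, or

$$
\uparrow\downarrow\;\leftrightarrow\;D\;\leftrightarrow\;\downarrow\uparrow .
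$$

Define $|s\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ and $\hat X_j^\dagger=|D\rangle\langle s|$ on the bond $(j,j+1)$. The projected Hamiltonian is exactly

$$
\hat H_0=-t\sum_j\big(\hat X_j+\hat X_j^\dagger\big)+\delta\,\hat N_D ,
\tag{4}
$$

where $\hat N_D$ counts dimers. This is the leading order of the fluctuating-dimer model of Ref. [5], written in different variables. On a ring, the translation-invariant states of both descriptions are labeled by the same cyclic words, so the ground-state energies again coincide.

*Hidden symmetry.*— Let $\hat s_j^a$ be spin-1/2 operators that vanish on sites covered by a dimer. For an open chain or an even ring, define

$$
\hat S^z=\sum_j\hat s^z_j,\qquad \hat S^\pm=\sum_j(-1)^j\hat s^\pm_j .
\tag{5}
$$

These operators generate SU(2). Both $|s\rangle$ and $|D\rangle$ are annihilated by $\hat s_j^z+\hat s^z_{j+1}$ and by $\hat s_j^\pm-\hat s^\pm_{j+1}$. Each $\hat X_j$ thus converts one singlet into another, and

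$$
[\hat H_0,\hat S^\pm]=[\hat H_0,\hat S^z]=0\qquad\text{for all }\delta .
\tag{6}
$$

Counting letters gives $N=2N_\uparrow+2N_D$ and $L=3N_\uparrow+N_\downarrow+4N_D$. Hence

$$
S^z=N-L/2 .
\tag{7}
$$

Half filling is the sector of zero magnetization. A spinon carries half a parton, and a meson carries $S^z=2$.

The symmetry is hidden in Eq. (1) because $\hat S^+$ inserts two occupied sites and maps $(N,L)$ to $(N+2,L+2)$. For $N\ge L/2$, every eigenvalue of $\hat H_0$ at $(N+2,L+2)$ also occurs at $(N,L)$.

*Spin of the ground state.*— The argument of Lieb and Mattis [10] applies. The off-diagonal elements of $\hat H_0$ are nonpositive and connect all words with a given $S^z=m$. The lowest state in that sector is therefore unique and has positive amplitudes. It overlaps with a product of bonds $|s\rangle$ and $2|m|$ polarized spins, which has nonnegative amplitudes and total spin $|m|$. The lowest state thus has spin $|m|$, and the half-filled ground state is a singlet.

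*Tilted Hubbard chain.*— Read $\uparrow,\downarrow$ as singly occupied sites and $D$ as a doublon followed by a hole. After a sublattice change of signs, Eq. (4) is the effective Hamiltonian of Ref. [9] for a Hubbard chain with interaction $U$ and tilt $F\approx U\gg t$, with $\delta=U-F$. The level statistics found there indicate that it is not integrable.

### B. Finite string tension

For $|\delta|,t\ll h$, the first correction is $\hat H_1=-(t^2/2h)\hat W$ (Appendix A). The operator $\hat W$ exchanges $D$ with a neighboring spin with unit amplitude. It also assigns a weight to each pair of adjacent letters, in either order:

| Pair | $\uparrow\uparrow$ | $\uparrow D$ | $\downarrow D$ | $DD$ | $\uparrow\downarrow$, $\downarrow\downarrow$ |
|---|---|---|---|---|---|
| Weight | 2 | 3/2 | 1 | 1 | 0 |

The exchange moves a spin by two sites, so it respects the signs in Eq. (5). Writing the projector on $\uparrow$ as $\tfrac12+\hat s^z$ gives

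$$
\hat H_1=-\frac{t^2}{2h}\big(\hat W_0+\hat W_1\big)-\frac{t^2}{h}\sum_j\hat s^z_j\hat s^z_{j+1}.
\tag{8}
$$

Here $\hat W_0$ is SU(2) invariant and $\hat W_1$ is linear in $\hat s^z$.

Let $T_0,T_{\pm1}$ be the lowest triplet of $\hat H_0$ on an even ring. In Appendix A we prove that, to first order in $\hat H_1$,

$$
E(T_0)>\tfrac12\big[E(T_{+1})+E(T_{-1})\big]\qquad\text{for every }\delta\text{ and }M\ge4 .
\tag{9}
$$

A finite string tension therefore always acts as an easy-plane anisotropy.

### C. Tightly confined dimers

For $\delta\gg t$ the dimers are virtual. At $h=\infty$, eliminating them gives a Heisenberg antiferromagnet with first- and second-neighbor couplings (Appendix A)

$$
J_1=\frac{2t^2}{\delta}-\frac{8t^4}{\delta^3},\qquad J_2=\frac{2t^4}{\delta^3}.
\tag{10}
$$

The competition between $h$ and $V$ thus appears as magnetic frustration, $J_2/J_1\simeq t^2/\delta^2$.

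At finite $h$, for $t\ll\delta$ and $t\ll V$, second-order perturbation theory gives

$$
\hat H_{\rm XXZ}=\frac{2t^2}{\delta}\sum_j\Big(-\hat s^x_j\hat s^x_{j+1}-\hat s^y_j\hat s^y_{j+1}+\frac{V}{2h}\,\hat s^z_j\hat s^z_{j+1}\Big).
\tag{11}
$$

The anisotropy is simply $V/2h$, and it reaches the isotropic value as the frustrated line is approached. Hard-rod XXZ chains were solved by Alcaraz and Bariev [11]. A Heisenberg chain also occurs in this gauge theory at $V=0$ [3], in a different squeezed space whose symmetric point is $n=2/3$.

The Bethe ansatz gives the Luttinger parameter of Eq. (11) as $K_s=\pi/[2(\pi-\arccos(V/2h))]$ [12]. An operator that changes $S^z$ by $m$ has scaling dimension $m^2/4K_s$. By Eq. (7), $\hat b_i$ has $|m|=2$. It also changes $M$ by two, which affects only the extensive part of the energy. Therefore $K=K_s/4$, and

$$
\alpha=4-\frac4\pi\arccos\frac{V}{2h}\qquad(t\to0,\;0<V<2h).
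\tag{12}
$$

The exponent rises from 2 to 4 across the strongly confined liquid.

## IV. Phase Diagram

### A. Charge gap

Two statements hold for the full model (1), without any expansion in $1/h$. Both are proved in Appendix B.

*Stability of the insulator.*— There is a constant $C$, independent of $t$, $h$ and $V$, such that

$$
\Delta\ge2(V-2h)-Ct .
\tag{13}
$$

Together with Eq. (11), this places the strong-coupling transition in the window $\delta=O(t)$ described by $\hat H_0$.

*No jump of the gap.*— The ground-state energy of an open chain obeys

$$
E(N,L+1)+E(N,L-1)\ge2E(N,L).
\tag{14}
$$

As a consequence, the gap of the elementary charged excitations vanishes continuously on approaching any point where the chain is compressible. This excludes the usual first-order scenario, in which a gapped Mott state crosses a liquid in energy.

### B. Nature of the transition

*Infinite string tension.*— Any LL phase of $\hat H_0$ at half filling has operators of dimension

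$$
x(m,w)=\frac{m^2}{4K_s}+K_sw^2 ,
$$

with magnetization $m$ and momentum $\pi w$ on the squeezed lattice. The densities of $\hat S^\pm$ are conserved, so they must have dimension one. They carry $|m|=1$ and momentum $\pi$, and $x(1,1)\ge1$ with equality only at $K_s=1/2$. The symmetry therefore fixes

$$
K=\tfrac18,\qquad\alpha=4
\tag{15}
$$

throughout the liquid. This is the SU(2)$_1$ critical phase of the Heisenberg chain, which Eq. (10) realizes at large $\delta$.

*Marginal couplings.*— At finite $h$ the effective Hamiltonian retains translation, reflection and U(1) symmetry on the squeezed lattice. Apart from a chemical potential and a change of velocity, these allow two perturbations that are not irrelevant. They are the couplings $g_z$ and $g_\perp$ between the longitudinal and transverse components of the left and right spin currents. The spin-flip-odd term $\hat W_1$ contributes only to the chemical potential and to irrelevant operators.

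We use the known description of this problem [13–16]. With $l$ the logarithm of the length scale,

$$
\frac{dg_z}{dl}=-g_\perp^2,\qquad\frac{dg_\perp}{dl}=-g_zg_\perp,\qquad K_s\simeq\frac12+\frac{g_z}4 .
\tag{16}
$$

Let $S$ be the lowest singlet that is odd under translation, and average the energies of $T_{\pm1}$. The scaled excitation energies are

$$
x_{T_{\pm1}}=\frac12-\frac{g_z}4,\qquad x_{T_0}=\frac12+\frac{g_z}4-\frac{g_\perp}2,\qquad x_S=\frac12+\frac{g_z}4+\frac{g_\perp}2 .
\tag{17}
$$

Set $u=g_z+g_\perp$ and $\epsilon=g_z-g_\perp$. The flow conserves $u\epsilon$. The system is a liquid if $u,\epsilon\ge0$. It acquires Néel order if $\epsilon<0<g_\perp$, and it dimerizes if $u<0$ and $g_\perp<0$.

Néel order would be a crystal of short mesons, $11001100\ldots$. However, Eqs. (9) and (17) give $\epsilon>0$, with $\epsilon\propto t/h$. This crystal is therefore absent at strong coupling.

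The only remaining instability is dimerization, which sets in when $u$ changes sign at some $\delta_c$. The dimerized state breaks the same symmetries as $DDD\ldots=10101010\ldots$, and we identify it with the parton Mott insulator.

*Critical behavior.*— For $u<0$, Eq. (16) becomes $dg_z/dl=-(g_z^2+\epsilon|u|)$. Close to the transition, strong coupling is reached at $l^*\simeq\pi/\sqrt{\epsilon|u|}$. For $\epsilon=0$ it is reached at $l^*\simeq2/|u|$. Since $u\propto(\delta-\delta_c)/t$ and $\Delta\sim te^{-l^*}$,

$$
\ln\frac{\Delta}{t}\simeq
\begin{cases}
-A\sqrt{h/(\delta_c-\delta)}, & h\text{ large and finite},\\[2pt]
-A'\,t/(\delta_c-\delta), & h=\infty,
\end{cases}
\tag{18}
$$

with positive constants $A$ and $A'$. The boundary is thus a BKT line. It ends at $h=\infty$ in the SU(2)-symmetric dimerization transition known from the $J_1$–$J_2$ chain.

On the liquid side $g_z\to\sqrt{u\epsilon}$, so $4-\alpha\propto\sqrt{(\delta-\delta_c)/h}$. On the BKT line, and throughout the liquid at $h=\infty$, the flow gives $g_z\simeq1/l$. The meson dimension is $2-g_z$, and integrating it along the flow yields

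$$
\langle\hat b^\dagger_i\hat b_{i+r}\rangle\sim\frac{(\ln r)^2}{r^4}.
\tag{19}
$$

### C. Position of the transition

By Eq. (17), $u$ vanishes where the singlet $S$ crosses the triplet. This is the level-crossing criterion of Okamoto and Nomura [15,16], whose leading finite-size correction is of order $1/M^2$. For $\hat H_0$ we find (Appendix C):

| $M$ | 4 | 6 | 8 |
|---|---|---|---|
| $\delta_c/t$ | $\sqrt{2/3}\approx0.816$ | 0.971 | 1.03 |

Extrapolating in $1/M^2$ from either the first two or the last two sizes gives

$$
(2h-V)_c\approx1.1\,t\qquad(h\to\infty).
\tag{20}
$$

Including $\hat H_1$ for $M=4$ gives

$$
\delta_c=\sqrt{\tfrac23}\,t-\frac{179}{72}\frac{t^2}{h}.
\tag{21}
$$

The boundary moves toward negative $\delta$ as $h$ decreases, consistent with the exact value $\delta_c=-2t$ at $h=0$.

## V. The Pre-formed Parton Plasma Revisited

Since $\delta_c$ is negative at $h=0$ and positive at strong coupling, the phase boundary crosses the line $2h=V$. Equation (21) puts the crossing roughly at $h_*\approx3t$. Only the scale of this number should be trusted, as it uses the smallest ring and the first order in $t/h$.

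This accounts for the large exponents seen in Ref. [5]. Along the line, $\alpha$ starts at the free value 2 and reaches 4 at $h_*$. It cannot exceed 4 in a stable half-filled liquid, because the umklapp term of dimension $16K$ would then be relevant. Beyond $h_*$ the line lies in the Mott phase.

The gap there is very small. For $h=\infty$, $\delta=0$ and $M=4$, the ground state, singlet and triplet have energies $E_0=-\sqrt{10}\,t$, $E_S=-\sqrt6\,t$ and $E_T=-2t$. Equation (17) with $g_z=g_\perp=g$ gives

$$
g=\frac{2(E_S-E_T)}{3E_T+E_S-4E_0}\approx-0.2 .
\tag{22}
$$

The one-loop correlation length $2Me^{1/|g|}$ is then hundreds of lattice sites, and it grows further as $h$ approaches $h_*$. Meson correlations on shorter scales will look algebraic, as they did in Ref. [5]. At low energies, the frustrated regime is a nearly critical spin-1/2 antiferromagnet whose spinons carry half a parton.

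## VI. Conclusion and Outlook

We have shown that the frustrated regime of the half-filled $\mathbb Z_2$ gauge chain has an exact SU(2) symmetry at strong coupling. Together with the sign of its leading violation, this identifies the Mott transition as BKT dimerization with $K=1/8$. It also gives the meson exponent across the strongly confined liquid, and level crossings shift the phase boundary away from $2h=V$.

The singlet–triplet crossing offers a sharp numerical test, since it avoids extrapolating an exponentially small gap. The equivalence with the tilted Hubbard chain suggests an experimental test in existing optical lattices [17], with no gauge field to engineer.

Our analysis is controlled for $h\gg t$. The transition at $h=0$ is also of BKT type with $\alpha=4$, which suggests a single BKT line for all $h$, but we have not shown this. A mathematical proof of the gapless phase also remains open.

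## Appendix A: Details on the strong-coupling expansion

*Second order in $t/h$.*— An outward step of one end of a meson leaves the space (3) in three cases:

1. A short meson faces another meson. The step creates a contact and costs $\delta+V=2h$.
2. A long meson faces a $\downarrow$. Its length grows to three, which costs $2h$.
3. A long meson faces another meson. Both effects occur, and the cost is $2h+V\simeq4h$.

Stepping back lowers the energy by $t^2/2h$, $t^2/2h$ and $t^2/4h$, respectively. Adding the contributions from both sides of a junction gives the weights in Sec. III B.

Two intermediate states can also return by a different step:

$$
10100\to10010\to01010,\qquad 1101010\to1011010\to1010110 .
$$

These are $D{\downarrow}\to{\downarrow}D$ and ${\uparrow}D\to D{\uparrow}$, each with amplitude $-t^2/2h$. Apart from their mirror images, no other second step returns to the space (3).

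*Large $\delta$.*— Let $\mathbf S_j$ denote the spins with the staggered signs of Eq. (5), and let $e_j=|s\rangle\langle s|=\tfrac12-2\,\mathbf S_j\cdot\mathbf S_{j+1}$. Second order in $t/\delta$ gives $-(t^2/\delta)\sum_je_j$. Adding the term $-(t^2/h)(\tfrac12+\hat s_j^z)(\tfrac12+\hat s^z_{j+1})$ from case 1 gives Eq. (11), because $1-\delta/2h=V/2h$.

At fourth order, two-dimer states contribute $-(t^4/\delta^3)\sum_{|i-j|\ge2}e_ie_j$, and the normalization term is $(t^4/\delta^3)\sum_{i,j}e_ie_j$. Only the terms with $|i-j|\le1$ remain. Equation (10) follows from $e_j^2=2e_j$ and

$$
\{e_j,e_{j+1}\}=\tfrac12-2\,\mathbf S_j\cdot\mathbf S_{j+1}-2\,\mathbf S_{j+1}\cdot\mathbf S_{j+2}+2\,\mathbf S_j\cdot\mathbf S_{j+2}.
$$

*Proof of Eq. (9).*— The term $\hat W_0$ shifts the three triplet states equally. The term $\hat W_1$ does not shift $T_0$ and shifts $T_{\pm1}$ oppositely. It remains to consider $\hat Z=\sum_j\hat s^z_j\hat s^z_{j+1}$, which is a scalar plus a component of a rank-two tensor. The Wigner–Eckart theorem gives

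$$
\langle T_1|\hat Z|T_1\rangle-\langle T_0|\hat Z|T_0\rangle=-\frac12\sum_j\langle T_1|\hat s_j^+\hat s^+_{j+1}|T_{-1}\rangle ,
\tag{A1}
$$

where $|T_{-1}\rangle=\tfrac12(\hat S^-)^2|T_1\rangle$. The factor $1/2$ can be checked on two spins, and the minus sign comes from Eq. (5).

Let $\psi_{\pm1}$ be the positive ground states with $S^z=\pm1$, and choose $T_1=\psi_1$. Then $T_{-1}=\pm\psi_{-1}$. To fix the sign, take the nonnegative triplet states

$$
\chi_1=|{\uparrow\uparrow}\rangle|s\rangle\cdots|s\rangle,\qquad\chi_{-1}=|{\downarrow\downarrow}\rangle|s\rangle\cdots|s\rangle .
$$

They satisfy $\tfrac12(\hat S^-)^2\chi_1=-\chi_{-1}$. Overlaps between two triplets do not depend on $m$, so $-\langle\chi_{-1}|T_{-1}\rangle=\langle\chi_1|T_1\rangle>0$. Hence $T_{-1}=-\psi_{-1}$, and

$$
E(T_0)-\tfrac12\big[E(T_1)+E(T_{-1})\big]=\frac{t^2}{2h}\sum_j\langle\psi_1|\hat s^+_j\hat s^+_{j+1}|\psi_{-1}\rangle>0 .
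\tag{A2}
$$

## Appendix B: Details on the charge gap

We use the string-length basis of Ref. [4]. Place the partons at $y_1<\dots<y_N$, with walls at $y_0=0$ and $y_{N+1}=L+1$, and set $\ell_j=y_{j+1}-y_j$. A hop transfers one unit between neighboring $\ell_j$.

Up to a term linear in $L$, the diagonal energy is $\sum_jU_j(\ell_j)$. The potential $U_j$ contains $2h\ell$ for odd $j$, and a cost $V$ at $\ell=1$ for $1\le j\le N-1$. It is infinite for $\ell\le0$. Every $U_j$ is convex.

Let $\varepsilon(v)=\lim_{N\to\infty}E(N,vN)/N$. The energy per site is $n\,\varepsilon(1/n)$, so

$$
\Delta=2\big[\varepsilon'(2^+)-\varepsilon'(2^-)\big].
\tag{B1}
$$

*Proof of Eq. (13).*— We use the following theorem [18]. Suppose each site of a chain has a Hamiltonian, possibly unbounded, with a unique ground state and a gap of at least $\gamma$. There is an absolute constant $c>0$ such that nearest-neighbor perturbations of norm at most $c\gamma$ leave the ground state unique, with a gap of at least $\gamma/2$, on every finite chain.

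Take $\delta<0$, add $p\sum_j\ell_j$ with $0<p<|\delta|$, and leave $L$ free. At $t=0$ the minimum is $\ell_j=2$ in the interior and $\ell_0=\ell_N=1$, so $L=2N-1$. The on-site gap is at least $\gamma=\min(p,|\delta|-p)$.

Each hopping term has norm at most $2t$, so the theorem applies for $2t/c\le p\le|\delta|-2t/c$. It also applies at all smaller $t$. Since $L$ is conserved, the ground state stays in the sector $L=2N-1$.

Thus $\varepsilon(v)+pv$ is minimal at $v=2$ for all these $p$. Equation (B1) gives $\Delta\ge2|\delta|-8t/c$. When the interval of $p$ is empty, or $\delta\ge0$, this bound reduces to $\Delta\ge0$.

*Proof of Eq. (14).*— We use a lattice inequality familiar from random surfaces [19]. Discretize imaginary time in steps $a\le1/t$. The partition function $Z(L)$ is the $a\to0$ limit of a sum over periodic paths with weight

$$
f(y)=\prod_{j,\tau}w\big(y_j(\tau+a)-y_j(\tau)\big)\,e^{-aU_j(y_{j+1}(\tau)-y_j(\tau))}.
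$$

Here $w(0)=1$, $w(\pm1)=at$, and $w=0$ otherwise. Every factor is a log-concave function of a difference. Therefore

$$
f(y\wedge y')\,f(y\vee y')\ge f(y)\,f(y'),
$$

where $\wedge$ and $\vee$ denote the pointwise minimum and maximum. The four functions theorem [20] extends this inequality to the total weights of two sets of paths and of their sets of minima and maxima.

Give $y$ walls at $(0,L+2)$ and $y'$ walls at $(1,L+1)$. The minimum has walls at $(0,L+1)$ and the maximum at $(1,L+2)$, so both describe chains of length $L$. Hence $Z(L+1)Z(L-1)\le Z(L)^2$. Taking $a\to0$ and then the temperature to zero gives Eq. (14).

*Consequence.*— The increments $I_N(L)=E(N,L+1)-E(N,L)$ are nondecreasing in $L$. For fixed $k\ge1$ and $0<\eta<1$, comparison with their averages over $\eta N$ further steps gives

$$
\limsup_{N\to\infty}\big[I_N(2N+k)-I_N(2N-k)\big]\le\frac{\varepsilon(2+\eta)+\varepsilon(2-\eta)-2\varepsilon(2)}{\eta}.
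\tag{B2}
$$

The left side is the gap for adding and removing one site, that is, for charges $\mp1/2$. Allowing any $k$ removes the influence of edge states.

The right side is continuous in $(h,V)$, and its infimum over $\eta$ is $\Delta/2$. If $\Delta=0$ at some point, both $\Delta$ and the left side therefore tend to zero as that point is approached.

At a first-order crossing with a compressible liquid, the smooth energy curve of the liquid would touch the convex function $\varepsilon(v)$ from above at $v=2$. This forces $\Delta=0$ there, so the Mott state cannot arrive with a finite gap.

## Appendix C: Details on the level crossings

We set $t=1$ and write $z_k=-E+k\delta$.

For the triplet we use words with $S^z=-1$ and amplitudes invariant under translation and reflection. For a word with $k$ dimers, $z_k$ times its amplitude equals the sum of the amplitudes reached by one move.

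For the singlet we use noncrossing pairings $(ab)$ of the uncovered sites, each pair in the state $|s\rangle$, and take combinations odd under translation. The operator $\hat X_j$ replaces $D_{j,j+1}$ by $(j,j+1)$. The operator $\hat X_j^\dagger$ acts as

$$
(j,j+1)\to2D_{j,j+1},\qquad(a,j)(j+1,b)\to D_{j,j+1}\,(ab).
$$

In each sector the lowest level is the largest root $z_0$.

*Four sites.*— The secular equations are

$$
T:\;z_0z_1=4,\qquad S:\;z_1=\frac2{z_0}+\frac4{z_2}.
$$

The ground state obeys $z_1=6/z_0+4/z_2$. The levels $S$ and $T$ cross when $z_2=2z_0$, which gives $z_0=2\delta$ and $\delta=\sqrt{2/3}$.

At the crossing, the triplet has probabilities $(3/5,\,2/5)$ for $N_D=0,1$. In these components $\langle\hat W\rangle=(2,\,11/2)$, averaged over $m=\pm1$. The singlet has probabilities $(6,8,3)/17$ for $N_D=0,1,2$, with $\langle\hat W\rangle=(2,\,1/2,\,2)$. To first order,

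$$
E_S-E_T=\Big(\frac{14}{17}-\frac25\Big)\Big(\delta-\sqrt{\tfrac23}\Big)+\frac1{2h}\Big(\frac{17}5-\frac{22}{17}\Big).
$$

Setting this to zero gives Eq. (21).

*Six sites.*— Let $q_0$ and $q_1$ be the triplet amplitudes of ${\uparrow}D{\downarrow\downarrow\downarrow}$ and ${\uparrow\downarrow}D{\downarrow\downarrow}$. Eliminating the words with zero and two dimers leaves

$$
z_1q_0=\frac{4q_0+2q_1}{z_0}+\frac{2q_0+2q_1}{z_2},\qquad z_1q_1=(2q_0+6q_1)\Big(\frac1{z_0}+\frac1{z_2}\Big).
$$

For the singlet, let $c_1,\dots,c_5$ be the amplitudes of $(12)(34)(56)$, $D_{12}(34)(56)$, $D_{12}(36)(45)$, $D_{12}D_{34}(56)$ and $D_{12}D_{34}D_{56}$. They obey

$$
z_0c_1=3c_2,\quad z_1c_2=2c_1+2c_4,\quad z_1c_3=-c_1,\quad z_2c_4=4c_2+2c_3+c_5,\quad z_3c_5=6c_4 .
$$

The secular equations are

$$
T:\;\Big(z_1-\frac4{z_0}-\frac2{z_2}\Big)\Big(z_1-\frac6{z_0}-\frac6{z_2}\Big)=4\Big(\frac1{z_0}+\frac1{z_2}\Big)^2,
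$$

$$
S:\;\Big(z_1-\frac6{z_0}\Big)\Big(z_2-\frac6{z_3}\Big)=8-\frac{12}{z_0z_1}.
$$

Their largest roots coincide at $\delta=0.971$ and $z_0=2.908$.

*Eight sites.*— The same rules give 22 triplet and 15 singlet equations. Iterating them by hand at $\delta=1.03$ gives $z_0\approx4.089$ and $4.088$, respectively. This size serves only as a check, since Eq. (20) already follows from $M=4$ and $6$.
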